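\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\BP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
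\newtheorem{Example}{Example}[section]

\begin{document}

\title[Return times of Schlesinger transformations]
{Schlesinger transformations, $p$-curvature and the dynamical
Mordell--Lang conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the dynamical Mordell--Lang conjecture for orbits of
Schlesinger transformations of logarithmic connections, in any rank and
genus, when the exponents satisfy an explicit non-resonance condition.
For Painlev\'e VI with arbitrary rational exponents, we prove it for
every orbit whose connection is not globally nilpotent. If the
transformation also preserves the determinant, such an orbit either lies
in a given subvariety or meets it only finitely often. As an application
we obtain Skolem--Mahler--Lech theorems for the Pad\'e approximants and
continued fractions attached to Fuchsian systems.
\end{abstract}

\maketitle

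\section{Introduction}

A Schlesinger transformation shifts the exponents of a logarithmic
connection by integers and keeps its monodromy \cite{JM}. It defines a
birational self-map $T$ of the moduli space of connections. In rank $2$,
with four poles on $\BP^1$, these maps are B\"acklund transformations of
Painlev\'e VI, and they give the difference Painlev\'e equations on
surfaces of type $D_4^{(1)}$ \cite{Sa}. More poles and higher rank give
the discrete Garnier and Schlesinger systems.

Let $x$ be a connection and $V$ a subvariety of the moduli space. The
dynamical Mordell--Lang conjecture predicts that the set of $m$ with
$T^mx\in V$ is a finite union of arithmetic progressions and a finite
set. We prove this, for every $V$, in the following cases.
\begin{itemize}
\item The rank, the curve and $x$ are arbitrary, and the exponents are
non-resonant in a Galois-theoretic sense (Theorem \ref{thm:galois}).
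This holds outside a countable union of hyperplanes in the space of
exponents.
\item We are in the Painlev\'e VI case, $x$ is arbitrary, and the
exponents are non-resonant at one $p$-adic place (Theorem
\ref{thm:p6}(1)). This includes many rational exponents (Corollary
\ref{cor:denominator}).
\item We are in the Painlev\'e VI case, the exponents are any rational
numbers, and $x$ is not globally nilpotent (Theorem \ref{thm:p6}(2),(3)).
\end{itemize}
Theorem \ref{thm:p6} is our main result. In the last case one prime with
non-nilpotent $p$-curvature is enough. If there are two such primes and
$T$ preserves the determinant, the set of return times is finite or is
all of $\Z$. Theorem \ref{thm:general} gives a criterion of the same kind
in any rank and genus.

We do not prove the conjecture for every orbit. For Painlev\'e VI with
rational exponents, the orbits that remain have good reduction with
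nilpotent $p$-curvature at every place where the poles and the exponents
have good reduction; see Remark \ref{rem:left}. Our finiteness statements
are not effective.

Let us recall what was known. The conjecture was formulated by Ghioca and
Tucker \cite{GT}. It holds for \'etale endomorphisms \cite{Be}, \cite{BGT1}
and for polynomial endomorphisms of the plane over $\overline\Q$
\cite{X1}. In general it holds up to a set of density zero \cite{BGT2}.
See \cite{X2} for a survey and \cite{XYZ} for a recent case. As far as we
know, only the density statement was available for Schlesinger
transformations. The closest earlier results are those of Bell, Burris
and Yeats \cite{BBY} on linear recurrences with polynomial coefficients,
and of Zannier \cite{Za} on hyperelliptic continued fractions. We use
Skolem's $p$-adic method in the form given to it in \cite{Be},
\cite{BGT1} and \cite{Po}. The new point is that a conserved quantity,
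the determinant of the $p$-curvature or of a limiting Higgs field, keeps
the whole orbit modulo $p$ away from the points where $T$ is undefined.

In \S\ref{sec:mot} we explain the problem and the obstacle. In
\S\ref{sec:def} we construct Schlesinger transformations over a local
ring. In \S\ref{sec:good} we prove the conjecture for a connection which
has a good place. Good places are found in \S\ref{sec:p6} for Painlev\'e
VI and in \S\ref{sec:gen} in general. The application to Pad\'e
approximants is in \S\ref{sec:pade}.

\section{Motivation: return times and Hankel determinants}\label{sec:mot}

\begin{Conjecture}[cf.\ \cite{GT}, \cite{X2}]\label{conj}
Let $T$ be a rational self-map of a complex quasi-projective variety, $x$
a point whose forward orbit is defined, and $V$ a closed subvariety. Then
$\{m\ge0\mid T^mx\in V\}$ is the union of a finite set and finitely many
arithmetic progressions.
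\end{Conjecture}

For Schlesinger transformations on $\BP^1$, the basic choice of $V$ is
the locus where the underlying bundle is not trivial. The return times
are then the zeros of a sequence of tau functions. For example, let
$f=\sum_{k\ge0}f_kz^{-k}$ solve the Riccati equation of a Fuchsian system
of rank $2$. We will see in \S\ref{sec:pade} that the zeros of the
sequence of Hankel determinants
\begin{equation}\label{eq:hankel}
H_m=\det(f_{i+j+1})_{0\le i,j<m}
\end{equation}
are return times of this kind. The gaps between the indices with
$H_m\ne0$ are the degrees of the partial quotients of $f$. So Conjecture
\ref{conj} predicts that these degrees are eventually periodic, as
Zannier \cite[Theorem 1.1]{Za} proved for square roots of polynomials.

The obstacle is resonance. The construction of $T$ breaks down when a
residue has an eigenspace of dimension at least $2$. This locus has
infinitely many translates under $T$, so we cannot remove them and apply
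the theorem on \'etale maps. Skolem's method only needs the orbit to
avoid this locus modulo one prime. But two rational exponents which move
at different speeds collide modulo almost every prime. We therefore have
to control the residues themselves, and not only their eigenvalues.

\section{$\e$-connections and their Schlesinger transformations}
\label{sec:def}

\subsection{$\e$-connections}

Let $B$ be a ring and $\e\in B$. Let $C$ be a smooth projective curve
over $B$ with geometrically connected fibres of genus $g$, and let
$D=t_1+\dots+t_n$ be a sum of disjoint sections.

\begin{Definition}
An \emph{$\e$-connection} of rank $r$ is a triple $X=(E,\nabla,\lambda)$
consisting of
\begin{enumerate}
\item a vector bundle $E$ of rank $r$ on $C$,
\item a $B$-linear map $\nabla:E\to E\otimes\Omega^1_{C/B}(D)$ with
$\nabla(fs)=\e s\otimes df+f\nabla s$,
\item \emph{exponents} $\lambda_{ij}\in B$ such that the residue $R_i$ of
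$\nabla$ at $t_i$ has characteristic polynomial
$\prod_{j=1}^r(y-\lambda_{ij})$.
\end{enumerate}
We call $X$ a \emph{connection} if $\e=1$. If $\e=0$, then $\nabla$ is a
Higgs field.
\end{Definition}

These are the $\lambda$-connections of Deligne and Simpson \cite{Si}.
They are also the scalar case of the $\phi$-connections with which Inaba,
Iwasaki and Saito \cite{IIS} compactify the Painlev\'e VI moduli space.
We use the same degeneration $p$-adically in Lemma \ref{lem:model}.

From now on we fix $r\ge2$ and a nonzero integer array $\mu=(\mu_{ij})$
with $\sum_{i,j}\mu_{ij}=0$. The pole $t_i$ is \emph{moving} if some
$\mu_{ij}$ is nonzero. We call $\mu$ \emph{balanced} if
$\sum_j\mu_{ij}=0$ for every $i$.

\subsection{Elementary transformations}

Let $B$ be local. Fix a moving pole $t_i$ with local equation $z$, and
drop the index $i$. Put $W=E/zE$ and $\theta=\nabla_{z\,d/dz}$, so that
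$\theta(zs)=z(\theta+\e)s$. The residue $R$ is \emph{regular} if $W$ is a
cyclic $B[R]$-module. By Nakayama's lemma, this can be tested over the
residue field.

Suppose that $R$ is regular. Then $W\cong B[y]/\prod_j(y-\lambda_j)$.
Hence $\ker(R-\lambda_j)$ is a direct summand of rank one, and
$W/(R-\lambda_j)W$ is free of rank one. Put
\begin{align*}
e_jE&=\{s\in E\mid s\bmod z\in(R-\lambda_j)W\},\\
e_j'E&=z^{-1}\{s\in E\mid s\bmod z\in\ker(R-\lambda_j)\}
\end{align*}
near $t_i$, and leave $E$ unchanged elsewhere. These are vector bundles
stable under $\theta$, and their formation commutes with base change.
Their fibres at $t_i$ fit into exact sequences
\begin{gather}
0\to z\bigl(W/(R-\lambda_j)W\bigr)\to e_jE/z\,e_jE\to(R-\lambda_j)W\to0,
\label{eq:seq1}\\
0\to W/\ker(R-\lambda_j)\to e_j'E/z\,e_j'E\to z^{-1}\ker(R-\lambda_j)\to0,
\label{eq:seq2}
\end{gather}
which are compatible with the residues. We thus obtain $\e$-connections
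$e_jX$ and $e_j'X$ in which $\lambda_j$ is replaced by $\lambda_j+\e$ and
$\lambda_j-\e$ respectively. The degree changes by $-1$ and $+1$.

\begin{Definition}
An $\e$-connection is \emph{admissible} if it, and every $\e$-connection
obtained from it by finitely many of these operations at moving poles,
has regular residues at the moving poles.
\end{Definition}

Admissibility can be tested over the residue field, and it is preserved
by base change.

\begin{Lemma}\label{lem:action}
On admissible $\e$-connections we have $e_j'=e_j^{-1}$, the operations
commute, and $e_1\cdots e_rE=E(-t_i)$.
\end{Lemma}

\begin{proof}
The first term of \eqref{eq:seq1} is a direct summand of rank one on
which the new residue acts by $\lambda_j+\e$. As the new residue is
regular, this term is the whole eigenspace. Hence $e_j'e_jE=E$. In the
same way, the last term of \eqref{eq:seq2} is the whole cokernel for the
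eigenvalue $\lambda_j-\e$, so $e_je_j'E=E$.

For $J\subset\{1,\dots,r\}$ put $W_J=\prod_{j\in J}(R-\lambda_j)W$, and
let $E_J\subset E$ be its inverse image. We claim that the $e_j$ with
$j\in J$, applied in any order, give $E_J$. Assume this for $J$, and let
$l\notin J$. The surjection $E_J/zE_J\to W_J$ induces a surjection
between the cokernels of the residue minus $\lambda_l$. Both cokernels
are free of rank one, so it is an isomorphism. Thus
$e_lE_J=E_{J\cup\{l\}}$, which proves the claim. The claim gives
commutativity at $t_i$ and the last formula. Operations at different
poles clearly commute.
\end{proof}

We write $e_{ij}$ for the operation $e_j$ at $t_i$. The \emph{Schlesinger
transformation} attached to $\mu$ is
\[
T=\prod_{i,j}e_{ij}^{\mu_{ij}}.
\]
It acts on admissible $\e$-connections, preserves the degree, and sends
$\lambda$ to $\lambda+\e\mu$. If $\mu$ is balanced, it also preserves the
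determinant.

\begin{Lemma}\label{lem:period}
Let $B$ be a local $\F_p$-algebra and let $X$ be admissible. Suppose that
$\mu$ is balanced and that the exponents at the moving poles lie in
$\F_p\e$. Then $T^pX=X$.
\end{Lemma}

\begin{proof}
The hypothesis on the exponents is preserved by all $e_{ij}^{\pm1}$. So
it suffices to show that $e_j^pX=e_l^pX$ at one pole, for $j\ne l$. By
commutativity we may replace $X$ by any $e_j^aX$, and so assume that
$\lambda_j=\lambda_l$. Let $s$ be the operation which exchanges the
labels $j$ and $l$ of the exponents. Then $se_j=e_ls$. Since $p\e=0$,
both $X$ and $e_j^pX$ are fixed by $s$. Therefore
$e_j^pX=se_j^pX=e_l^psX=e_l^pX$.
\end{proof}

\subsection{Return sets}

Fix $(C,D)$ over $\C$, and let $\cM$ be the algebraic stack of
connections of rank $r$ on it. For an admissible $x\in\cM(\C)$ and a
closed substack $V\subset\cM$, put
\[
\Ret(x,V)=\{m\in\Z\mid T^mx\in V\}.
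\]

\begin{Definition}
A connection $x$ has the \emph{Mordell--Lang property} if it is
admissible and every $\Ret(x,V)$ is the union of a finite set and
finitely many residue classes. It has the \emph{strong Mordell--Lang
property} if it is admissible and every $\Ret(x,V)$ is finite or equal
to $\Z$.
\end{Definition}

The irreducible connections form an open substack of $\cM$. A closed
subvariety of their moduli space defines a closed substack of $\cM$, the
closure of its inverse image. So the Mordell--Lang property implies
Conjecture \ref{conj} for the orbit of $x$ in the moduli space.

\section{Good places and $p$-adic interpolation of orbits}\label{sec:good}

\subsection{Statement of the criterion}

By a \emph{$p$-adic place} we mean an isomorphism of fields
$\C\cong\overline{\Q}_p$. It defines an absolute value $|\cdot|$ on $\C$.
We write $K$ for a finite extension of $\Q_p$, which we enlarge when
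needed, and $O$, $\pi$, $k$ for its ring of integers, a uniformizer and
its residue field. A bar denotes reduction modulo $\pi$. An
$\e$-connection over a field is \emph{irreducible} if it has no proper
nonzero invariant subbundle over the algebraic closure.

\begin{Definition}
Let $x=(E,\nabla,\lambda)\in\cM(\C)$. A \emph{model} of $x$ at a place is
an $\e$-connection $X$ over $O$, on a smooth model of $C$ with disjoint
sections $t_i$, whose base change to $\C$ is $(E,\e\nabla,\e\lambda)$.
Here either $\e=1$ or $0<|\e|<1$.

The place is \emph{good} for $x$ if there is a model such that $\bar X$
is admissible and irreducible. It is \emph{split good} if this model can
be chosen so that, in addition, the exponents of $\bar X$ at the moving
poles lie in $\F_p\bar\e$.
\end{Definition}

\begin{Theorem}\label{thm:criterion}
Let $x\in\cM(\C)$.
\begin{enumerate}
\item If $x$ has a good place, then it has the Mordell--Lang property.
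\item If $\mu$ is balanced and $x$ has split good places over two
different primes, then it has the strong Mordell--Lang property.
\end{enumerate}
\end{Theorem}

\subsection{Periodicity and deformations}

\begin{Lemma}\label{lem:finite}
On a given pointed curve over the finite field $k$, there are only
finitely many isomorphism classes of irreducible $\bar\e$-connections of
given rank and degree.
\end{Lemma}

\begin{proof}
Let $F$ be a proper nonzero step of the Harder--Narasimhan filtration of
$E$. The map $F\to(E/F)\otimes\Omega^1(D)$ induced by $\nabla$ is
$\cO$-linear and nonzero. Hence consecutive slopes differ by at most
$2g-2+n$, and the bundles $E$ form a bounded family. They are
parametrized by $k$-points of one Quot scheme, so there are finitely many
of them. Each carries finitely many pairs $(\nabla,\lambda)$.
\end{proof}

Fix a pointed curve over $O$, an element $\e\in O$ and an irreducible
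$\bar\e$-connection $\bar X$. For an Artin local $O$-algebra $B$ with
residue field $k$, let $\Def(B)$ be the set of isomorphism classes of
$\e$-connections over $B$ whose reduction is isomorphic to $\bar X$. The
exponents are allowed to vary.

\begin{Lemma}\label{lem:def}
The functor $\Def$ is pro-represented by a complete Noetherian local
$O$-algebra $A$, and the universal family comes from an $\e$-connection
$X_A$ over $A$. Every $\e$-connection over $O$ which reduces to $\bar X$
is the pull-back of $X_A$ by its classifying homomorphism $A\to O$.
\end{Lemma}

\begin{proof}
An endomorphism of $\bar X$ has constant eigenvalues, and its
eigensheaves are invariant. So it is a scalar. By induction on the length
of $B$, every deformation over $B$ has endomorphism ring $B$. In
particular automorphisms lift along surjections of Artin rings, and the
choice of an identification of the reduction with $\bar X$ does not
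matter.

Vector bundles, $\e$-connections and exponents glue over the fibre
products in Schlessinger's conditions. The set $\Def(k[\eta]/\eta^2)$ is
finite, since $H^1(\End E)$ and $H^0(\End E\otimes\Omega^1(D))$ are. So
$\Def$ is pro-representable by \cite[Theorem 2.11]{Sc}.

An $\e$-connection on $E$ is an $\cO$-linear map from $E$ to its bundle
of logarithmic $1$-jets which lifts multiplication by $\e$.
Grothendieck's existence theorem therefore algebraizes the universal
family. For the last assertion, the two objects are isomorphic modulo
every power of $\pi$. These isomorphisms can be chosen compatibly because
automorphisms lift, and they algebraize as well.
\end{proof}

The next lemma is Poonen's argument \cite{Po}, carried out in a complete
local ring.

\begin{Lemma}\label{lem:interp}
Let $(A,\m)$ be a complete Noetherian local $O$-algebra with residue
field $k$, and let $\sigma$ be an $O$-automorphism of $A$. There is an
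integer $N\ge1$ with the following property. For every local
$O$-homomorphism $\xi:A\to O$ and every $f\in A$, the function
$m\mapsto\xi(\sigma^{Nm}f)$ on $\Z$ is given by a power series over $K$
which converges on the closed unit disc. If $\sigma$ is unipotent on
$\m/(\pi,\m^2)$, then $N$ can be taken to be a power of $p$.
\end{Lemma}

\begin{proof}
Choose $c$ with $\pi^c\in p^2O$, and let $N$ be the order of $\sigma$ on
the finite ring $A/\m^{c+1}$. Put $\tau=\sigma^N$ and $\Delta=\tau-1$.
Then $\Delta A\subset\m^{c+1}$, and the rule
$\Delta(fh)=\Delta(f)\tau(h)+f\Delta(h)$ gives
$\Delta\m^j\subset\m^{j+c}$ for all $j$. Hence, for all $m\in\Z$,
\[
\xi(\tau^mf)=\sum_{l\ge0}\binom ml\xi(\Delta^lf),
\qquad |\xi(\Delta^lf)|\le|p|^{2l}.
\]
Since $|l!|\ge|p|^l$, the $l$-th term is a polynomial in $m$ whose
coefficients have absolute value at most $|p|^l$. This proves the first
assertion.

Suppose that $\sigma$ is unipotent on $\m/(\pi,\m^2)$. It fixes $\pi$, so
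it is unipotent on $\m/\m^2$, and hence on every $\m^j/\m^{j+1}$. It is
therefore a unipotent automorphism of the finite abelian $p$-group
$A/\m^{c+1}$, and its order is a power of $p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

Let $X$ be a model at a good place. Then $X$ and $x$ are admissible, and
$T^mX$ is a model of $T^mx$. Irreducibility depends only on the generic
point of the curve, so $T$ preserves it. By Lemma \ref{lem:finite}, $T$
permutes a finite set containing the class of $\bar X$. Choose $a\ge1$
with $T^a\bar X\cong\bar X$.

Fix $b\in\Z$, and let $A$ be the deformation ring of $T^b\bar X$. Every
deformation of $T^b\bar X$ is admissible. So $T^a$ is an automorphism of
the deformation functor, and it is induced by an automorphism $\sigma$ of
$A$. The pair $(A,\sigma)$ depends only on $b$ modulo $a$. We can
therefore choose one integer $N$ in Lemma \ref{lem:interp} for all $b$.
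If $\xi$ classifies $T^bX$, then $\xi\circ\sigma^{Nm}$ classifies
$T^{b+aNm}X$.

Dividing by $\e$ turns $X_A$ into a family of connections over
$A\otimes_O\C$. The inverse image of $V$ is defined by an ideal of this
ring. Let $F=\sum f_l\otimes c_l$ be an element of the ideal. Its value
at the point corresponding to $T^{b+aNm}x$ is
$\sum c_l\,\xi(\sigma^{Nm}f_l)$. This is a power series in $m$ over a
finite extension of $K$, convergent on the closed unit disc. By
Strassmann's theorem it vanishes identically or has finitely many zeros
in $\Z$. We conclude:
\begin{equation}\label{eq:dichotomy}
\begin{gathered}
\text{each class modulo $aN$ is contained in $\Ret(x,V)$}\\
\text{or meets it in a finite set.}
\end{gathered}
\end{equation}
This proves (1).

Now let $\mu$ be balanced and let the place be split good. By Lemma
\ref{lem:period} we can take $a=p$. Consider the linear map
\[
\Def(k[\eta]/\eta^2)\longrightarrow k^{nr}
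\]
which records the coefficients of $\eta$ in the exponents. It is
invariant under $T^p$, because $p=0$ in $k$. By Lemma \ref{lem:period},
applied to $B=k[\eta]/\eta^2$, the map $T^p$ is the identity on its
kernel. So $(T^p-1)^2=0$ on the tangent space, which is dual to
$\m/(\pi,\m^2)$. By Lemma \ref{lem:interp}, the modulus $aN$ in
\eqref{eq:dichotomy} can be taken to be a power of $p$.

Under the hypothesis of (2), statement \eqref{eq:dichotomy} thus holds
for two coprime moduli. If $\Ret(x,V)$ is infinite, it contains a class
for the first modulus. This class meets every class for the second
modulus in an infinite set. Hence $\Ret(x,V)=\Z$. \qed

\subsection{How to recognize a good place}

\begin{Definition}\label{def:res}
The \emph{resonance numbers} of $\lambda$ are
\begin{enumerate}
\item the differences $\lambda_{ij}-\lambda_{il}$, where $t_i$ is moving
and $j\ne l$;
\item the sums $\sum_{i=1}^n\sum_{j\in J_i}\lambda_{ij}$, where
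$J_1,\dots,J_n\subset\{1,\dots,r\}$ have the same cardinality $s$, with
$0<s<r$.
\end{enumerate}
\end{Definition}

In the next three statements $Y=(E,\nabla,\lambda)$ is an $\e$-connection
over a field $k$ of characteristic $p$, and $\e\in\{0,1\}$.

\begin{Proposition}\label{prop:nonres}
If no resonance number of $Y$ lies in $\F_p\e$, then $Y$ is admissible
and irreducible.
\end{Proposition}

\begin{proof}
The exponents at a moving pole stay pairwise distinct under shifts by
multiples of $\e$, so $Y$ is admissible. If $F$ is a proper nonzero
invariant subbundle, the sum of its exponents is a resonance number. By
the residue theorem for $\det F$, this sum equals $-\e\deg F$, which is
excluded.
\end{proof}

For resonant exponents we use the following invariant. If $\e=0$, put
$\nu=1$ and $\psi=\nabla$. If $\e=1$, put $\nu=p$ and let $\psi$ be the
$p$-curvature $\partial\mapsto\nabla_\partial^p-\nabla_{\partial^p}$ (see
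\cite[\S5]{Ka}). In both cases $\psi$ is an $\cO$-linear map
\[
\psi:E\longrightarrow E\otimes\Omega^1(D)^{\otimes\nu}.
\]
In the frame $(dz/z)^{\otimes\nu}$ at a pole, it is given by
$\Psi=\theta$ if $\e=0$, and by $\Psi=\theta^p-\theta$ if $\e=1$. The
section $\det\psi$ of $\Omega^1(D)^{\otimes r\nu}$ is determined at the
generic point. So elementary transformations do not change it.

\begin{Lemma}\label{lem:order}
Let $Y$ have any positive rank, and suppose that its exponents at $t_i$
lie in $\F_p\e$. Then $\ord_{t_i}\det\psi\ge\nu$. The inequality is
strict if $R_i$ is not regular.
\end{Lemma}

\begin{proof}
Let $L$ be the completed stalk of $E$ at $t_i$, and $W=L/zL$. The order
in question is $\dim_kL/\Psi L$, which may be infinite. If $\e=0$, then
$R_i$ is nilpotent and $L/\Psi L$ surjects onto $W/R_iW$. This space has
dimension at least $1$, and at least $2$ if $R_i$ is not regular.

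Let $\e=1$. The Chinese remainder theorem for the $k[\theta]$-module $L$
gives
\[
L/\Psi L=\bigoplus_{a\in\F_p}L/(\theta-a)L.
\]
The operator $\theta$ acts on $z^lL/z^{l+1}L$ as $R_i+l$. So every
$a\in\F_p$ is an eigenvalue of $\theta$ on $L/z^pL$, and all $p$ summands
are nonzero. If $R_i$ is not regular, then $\dim W/(R_i-a)W\ge2$ for one
of its eigenvalues $a\in\F_p$. The corresponding summand then has
dimension at least $2$.
\end{proof}

\begin{Proposition}\label{prop:minimal}
Suppose that at every moving pole $t_i$ the exponents of $Y$ lie in
$\F_p\e$ and $\ord_{t_i}\det\psi=\nu$. Then $Y$ is admissible and
irreducible.
\end{Proposition}

\begin{proof}
Elementary transformations preserve both hypotheses, so $Y$ is admissible
by Lemma \ref{lem:order}. Suppose that $F$ is a proper nonzero invariant
subbundle. Then $\det\psi=\det\psi_F\cdot\det\psi_{E/F}$. Lemma
\ref{lem:order}, applied to $F$ and $E/F$, gives
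$\ord_{t_i}\det\psi\ge2\nu$ at a moving pole. This is a contradiction.
\end{proof}

Places are supplied by a standard form of Lech's embedding lemma
\cite{Le}.

\begin{Lemma}\label{lem:lech}
Let $S\subset\C$ be a finitely generated ring. After inverting a nonzero
element of $S$, the following holds. For every maximal ideal $\m$ of $S$
there is a place such that $|s|\le1$ on $S$ and
$\m=\{s\in S\mid|s|<1\}$. Almost every prime occurs as a residue
characteristic.
\end{Lemma}

\begin{proof}
We may assume that $S$ is \'etale over a polynomial subring
$\Z[u_1,\dots,u_d]$. Let $O$ be the ring of Witt vectors of the finite
field $S/\m$. Lift the residues of the $u_l$ to algebraically independent
elements of $O$. By \'etaleness we get a lift $S\to O$ of $S\to S/\m$. It
is injective, because $S$ is a domain algebraic over $\Z[u]$. It extends
to an isomorphism $\C\cong\overline\Q_p$. The last assertion holds
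because $\Spec S\to\Spec\Z$ has open image.
\end{proof}

\section{The case of four poles (Painlev\'e VI)}\label{sec:p6}

\subsection{Main Theorem}

In this section $r=2$, $C=\BP^1$, and the poles are $0,1,t,\infty$ in
some order. A place is \emph{nondegenerate} if $|t|=|t-1|=1$. At such a
place we take all models on $\BP^1_O$. A connection is \emph{globally
nilpotent} if it is defined over a finitely generated subring of $\C$ in
such a way that its $p$-curvature is nilpotent modulo every maximal ideal
(cf.\ \cite{Ka}).

Suppose that $x$ has rational exponents. Let $P(x)$ be the set of primes
$p$, not dividing their denominators, with the following property: at
some nondegenerate $p$-adic place, either $x$ has no model with $\e=1$,
or it has one whose reduction has non-nilpotent $p$-curvature.

\begin{Theorem}\label{thm:p6}
Let $x\in\cM(\C)$ have exponents $\lambda$.
\begin{enumerate}
\item Suppose that at some nondegenerate place
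\[
|\gamma+m|=\Lambda,\qquad\text{where }
\Lambda=\max\bigl(1,\max_{i,j}|\lambda_{ij}|\bigr),
\]
for every resonance number $\gamma$ and every $m\in\Z$. Then $x$ has the
Mordell--Lang property.
\item Suppose that the exponents are rational. If $P(x)$ is not empty,
then $x$ has the Mordell--Lang property. If $P(x)$ contains two primes
and $\mu$ is balanced, then $x$ has the strong Mordell--Lang property.
\item If the exponents are rational and $x$ is not globally nilpotent,
then $P(x)$ is infinite.
\end{enumerate}
\end{Theorem}

The hypothesis of (1) involves only $t$ and $\lambda$, so the conclusion
holds for every initial value.

\subsection{Construction of a model}

The scaling in the next proof is the usual one for $p$-adic differential
equations (cf.\ \cite{CD}). The gluing is Langton's \cite{La}.

\begin{Lemma}\label{lem:model}
At a nondegenerate place, $x$ has a model such that either $\e=1$, or
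$|\e|<1$ and the Higgs field of $\bar X$ is not nilpotent.
\end{Lemma}

\begin{proof}
Let $x$ be defined over $K$. Give $K(z)$ the Gauss norm, with valuation
ring $G=O[z]_{(\pi)}$. Put $\partial=\nabla_{d/dz}$, and choose a cyclic
vector $s$ of the generic fibre of $E$. Write
$\partial^2s=a\,\partial s+bs$. After enlarging $K$, choose $\e$ with
\[
|\e|^{-1}=\max(1,|a|,|b|^{1/2}),
\]
taking $\e=1$ if the maximum is $1$. The lattice
$L=Gs\oplus G\,\e\partial s$ is stable under $\e\partial$. If $|\e|<1$,
then $\e\partial$ acts linearly on $L/\pi L$. Its characteristic
polynomial is the reduction of $y^2-\e ay-\e^2b$, which is not $y^2$.

Let $\cE$ be the sheaf on $\BP^1_O$ which equals $E$ on $\BP^1_K$, and
whose sections over an open set meeting $\BP^1_k$ are the sections of $E$
lying in $L$. If $\cE_0$ is any vector bundle extending $E$, then
$\pi^l\cE_0\subset\cE\subset\pi^{-l}\cE_0$ for large $l$. So $\cE$ is
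coherent. It is flat over $O$, and $\cE/\pi\cE$ embeds in the constant
sheaf $L/\pi L$. Hence $\cE/\pi\cE$ is locally free, and so is $\cE$.

The operator $\e\nabla$ maps $\cE$ into $\cE\otimes\Omega^1(D)$, since it
does so on $\BP^1_K$ and at the generic point of $\BP^1_k$. The numbers
$\e\lambda_{ij}$ are eigenvalues of its residues, so they are integral.
\end{proof}

\begin{Lemma}\label{lem:four}
Let $Y$ be an $\e$-connection of rank $2$ on $\BP^1_k$ with four poles,
where $\e\in\{0,1\}$. Suppose that all its exponents lie in $\F_p\e$ and
that $\psi$ is not nilpotent. Then $Y$ is admissible and irreducible.
\end{Lemma}

\begin{proof}
Here $\deg\Omega^1(D)=2$. The section $\tr\psi$ is the invariant $\psi$
of $\det Y$. It is a section of a line bundle of degree $2\nu$, and by
Lemma \ref{lem:order} it vanishes to order at least $\nu$ at four points.
So $\tr\psi=0$, and therefore $\det\psi\ne0$. Now $\det\psi$ is a section
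of a line bundle of degree $4\nu$, and it also vanishes to order at least
$\nu$ at each pole. Hence all four orders are exactly $\nu$, and
Proposition \ref{prop:minimal} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:p6}}

(1) Take the model of Lemma \ref{lem:model}. We have $|\e|\Lambda\le1$.
If $|\e|\Lambda=1$, then $\e\gamma+\e m$ is a unit for every resonance
number $\gamma$ and every integer $m$. The place is then good by
Proposition \ref{prop:nonres}. If $|\e|\Lambda<1$, then $\bar\e=0$, all
exponents of $\bar X$ vanish, and its Higgs field is not nilpotent. The
place is then good by Lemma \ref{lem:four}. In both cases Theorem
\ref{thm:criterion}(1) applies.

(2) Let $p\in P(x)$, and take a place as in the definition. If $x$ has no
model with $\e=1$, Lemma \ref{lem:model} gives a model whose reduction is
a non-nilpotent Higgs field with zero exponents. Otherwise there is a
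model with $\e=1$ whose reduction has exponents in $\F_p$ and
non-nilpotent $p$-curvature. In both cases the place is split good by
Lemma \ref{lem:four}. Now apply Theorem \ref{thm:criterion}.

(3) Define $x$ over a finitely generated ring $S$ which contains $t$ and
$1/(t(t-1))$ and satisfies the conclusion of Lemma \ref{lem:lech}. For
every $N\ge1$, the $p$-curvature is non-nilpotent modulo some maximal
ideal of $S[1/N!]$. Its residue characteristic exceeds $N$, and it lies
in $P(x)$ by Lemma \ref{lem:lech}. \qed

\begin{Corollary}\label{cor:denominator}
Suppose that only $t_1$ is moving. Fix $t$ and $a_2,a_3,a_4\in\Q$. There
is a finite set $\Sigma$ of primes with the following property. If the
denominator of $a_1\in\Q$ has a prime factor outside $\Sigma$, then every
connection with exponents $(a_i,-a_i)_{1\le i\le4}$ has the
Mordell--Lang property.
\end{Corollary}

\begin{proof}
By Lemma \ref{lem:lech}, almost every prime has a nondegenerate place.
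Let $\Sigma$ consist of the other primes, of $2$, and of the primes
dividing the denominators of $a_2,a_3,a_4$. The resonance numbers are
$\pm2a_1$ and $\pm a_1\pm a_2\pm a_3\pm a_4$. At a prime outside $\Sigma$
which divides the denominator of $a_1$, they all have absolute value
$\Lambda=|a_1|>1$. So Theorem \ref{thm:p6}(1) applies.
\end{proof}

\begin{Remark}\label{rem:left}
Let $x$ have rational exponents, and suppose that its orbit violates
Conjecture \ref{conj}. Then (1) does not apply and $P(x)$ is empty. So
$x$ has good reduction with nilpotent $p$-curvature at every
nondegenerate place where the exponents are integral. We do not settle
this case. It contains reducible connections on which $T$ acts by the
contiguity relations of the Gauss hypergeometric function. For these the
question is an instance of Rubel's problem on zeros of holonomic
sequences, for which see \cite{BBY}.
\end{Remark}

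\section{Arbitrary rank and genus}\label{sec:gen}

We return to arbitrary $r$ and $(C,D)$. The Galois condition below is the
counterpart of the one for linear recurrences in \cite[\S4]{BBY}.

\begin{Theorem}\label{thm:galois}
Suppose that some element of $\Gal(\overline\Q/\Q)$ fixes none of the
algebraic resonance numbers of $\lambda$. Then every connection with
exponents $\lambda$ has the Mordell--Lang property.
\end{Theorem}

\begin{proof}
Let $L$ be a finite Galois extension of $\Q$ containing the algebraic
resonance numbers, and let $\rho\in\Gal(L/\Q)$ fix none of them. Define
the pointed curve and the connection over a finitely generated ring
$S\subset\C$ containing $O_L$. After localizing, we may assume that $S$
satisfies the conclusion of Lemma \ref{lem:lech}. By generic flatness we
may also assume that $S$ is flat over the polynomial ring $O_L[\gamma]$
for each transcendental resonance number $\gamma$.

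By Chebotarev's theorem, infinitely many primes $\p$ of $L$ have
Frobenius element $\rho$. Choose one such that $S/\p S\ne0$ and such
that, for each algebraic resonance number $\gamma$, the number $\gamma$
is integral and $\rho\gamma-\gamma$ is a unit at $\p$. Let $p$ be its
residue characteristic. Then $\gamma^p\not\equiv\gamma\pmod\p$ for these
$\gamma$.

For transcendental $\gamma$, the element $\gamma^p-\gamma$ is a
non-zero-divisor of $S/\p S$, by flatness. The product of these elements
is therefore not nilpotent, and it lies outside some maximal ideal of the
finitely generated algebra $S/\p S$. Modulo this ideal, no resonance
number lies in $\F_p$. Lemma \ref{lem:lech} and Proposition
\ref{prop:nonres} give a good place, and Theorem \ref{thm:criterion}
applies.
\end{proof}

The second theorem allows resonant exponents.

\begin{Theorem}\label{thm:general}
Consider the following condition on a place: $x$ has a model such that,
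at every moving pole $t_i$, the exponents of $\bar X$ lie in
$\F_p\bar\e$ and $\ord_{t_i}\det\psi=\nu$. If it holds at one place, then
$x$ has the Mordell--Lang property. If it holds at places over two
different primes and $\mu$ is balanced, then $x$ has the strong
Mordell--Lang property.
\end{Theorem}

\begin{proof}
Such a place is split good by Proposition \ref{prop:minimal}. Apply
Theorem \ref{thm:criterion}.
\end{proof}

\begin{Corollary}\label{cor:line}
Let $(E,\nabla)$ be a connection with arbitrary exponents, and let
$\Theta\in H^0(\End E\otimes\Omega^1(D))$. Suppose that at every moving
pole the residue of $\Theta$ is nilpotent and $\det\Theta$ has a simple
zero. Let $\mu$ be balanced. Then there is a finite set $\Sigma$ of
primes such that $(E,\nabla+c\Theta)$, with any ordering of its
exponents, has the strong Mordell--Lang property for every $c\in\Q$ whose
denominator has two distinct prime factors outside $\Sigma$.
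\end{Corollary}

\begin{proof}
Define the data over a finitely generated ring in which the leading
coefficients of $\det\Theta$ at the moving poles are units. By Lemma
\ref{lem:lech}, this ring is integral at some $p$-adic place for every
$p$ outside a finite set $\Sigma$. If such a $p$ divides the denominator
of $c$, take $\e=1/c$. The model $\e\nabla+\Theta$ reduces to
$\bar\Theta$, so it satisfies the condition of Theorem
\ref{thm:general}.
\end{proof}

\section{Pad\'e approximants and continued fractions}\label{sec:pade}

Let $\nabla=d-A(z)\,dz$ be a Fuchsian system on the trivial bundle of
rank $r$ over $\BP^1$, with $t_1=\infty$. Put $u=1/z$. Suppose that
\[
v=(1,f^{(2)},\dots,f^{(r)})\in\C[[u]]^r
\]
spans a $\nabla$-stable line. An index $m\ge0$ is \emph{normal} if there
are no polynomials $Q\ne0$ and $P_2,\dots,P_r$ with
\begin{equation}\label{eq:pade}
\deg Q<(r-1)m,\qquad Qf^{(j)}-P_j=O(z^{-m-1})\quad(2\le j\le r).
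\end{equation}
This is the usual notion for diagonal simultaneous Pad\'e approximants.
For $r=2$ it means that the determinant \eqref{eq:hankel} of $f=f^{(2)}$
is nonzero.

Order the exponents so that $\lambda_{11}$ is the eigenvalue of the
residue on $v(\infty)$, and let $x\in\cM(\C)$ be the resulting point.
Take $\mu=(1-r,1,\dots,1)$ at $t_1$, and $\mu=0$ at the other poles. This
$\mu$ is balanced.

\begin{Theorem}\label{thm:pade}
If $x$ has the Mordell--Lang property, the set of normal indices is
eventually periodic. If $x$ has the strong Mordell--Lang property, all
but finitely many indices are normal.
\end{Theorem}

\begin{proof}
For $l\ge0$, the completed stalk of $e_{11}^{-l}E$ at $\infty$ is
$L_l=u^{-l}\C[[u]]v+\C[[u]]^r$. Indeed, the class of $u^{-l}v$ in
$L_l/uL_l$ is an eigenvector with eigenvalue $\lambda_{11}-l$. It spans
the eigenspace because $x$ is admissible, and the claim follows by
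induction. By Lemma \ref{lem:action}, the completed stalk of $T^mE$ is
$u^mL_{rm}$.

Since $(Q,P_2,\dots,P_r)=Qv+(0,P_2-Qf^{(2)},\dots,P_r-Qf^{(r)})$, the
nonzero global sections of $(T^mE)(-\infty)$ are exactly the solutions of
\eqref{eq:pade}. By semicontinuity, the condition $H^0(E(-\infty))\ne0$
defines a closed substack $V$, and $x\notin V$. The non-normal indices
are the nonnegative elements of $\Ret(x,V)$.
\end{proof}

Combining this with Theorem \ref{thm:p6}, we obtain the following.

\begin{Corollary}\label{cor:hankel}
Let $f\in\C[[1/z]]$ solve the Riccati equation of a Fuchsian system of
rank $2$ with four poles, one of them $\infty$, and with rational
exponents. If infinitely many Hankel determinants $H_m$ vanish, then the
system is globally nilpotent. Thus, if the system is not globally
nilpotent, all but finitely many partial quotients of $f$ have degree
one.
\end{Corollary}

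\begin{Example}
For $c\in\Q$ put
\[
A(z)=\frac{c}{z(z^2-1)}
\begin{pmatrix}-(z+1)&(2z-1)(z+1)\\ 1-3z&z+1\end{pmatrix}.
\]
The residues at $0,1,-1,\infty$ are nilpotent, and
$\det A=6c^2/(z(z^2-1))$. The Riccati equation
\[
z(z^2-1)f'=c\bigl(1-3z+2(z+1)f-(2z-1)(z+1)f^2\bigr)
\]
has a unique solution in $z^{-1}\C[[1/z]]$, namely $f=3c/z+\cdots$. The
proof of Corollary \ref{cor:line} applies with $\Sigma=\{2,3\}$. So only
finitely many $H_m$ vanish whenever the denominator of $c$ has two
distinct prime factors greater than $3$.
\end{Example}

\begin{Remark}
Proper arithmetic progressions do occur in Theorem \ref{thm:galois}. Take
a hypergeometric system with exponents $\pm a,\pm b,\pm c$ at
$0,1,\infty$, where $a,b,c$ are algebraically independent, and pull it
back by $z\mapsto z^2$. All resonance numbers are transcendental. The
system is irreducible, so $f$ is not rational and infinitely many $H_m$
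are nonzero. But $f$ is even, so $H_m=0$ for every odd $m$.
\end{Remark}

\end{document}
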